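\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title[Exponential integrability of SLE content]{A short proof of the exponential integrability\\ of SLE Minkowski content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be the Minkowski content measure of chordal $\mathrm{SLE}_\kappa$, where $0<\kappa<8$, and let $d=1+\kappa/8$. Zhan recently deduced from a tail estimate of OpenAI that $(\mu(D)/(\diam D)^d)^{2/(2-d)}$ has an exponential moment, uniformly in $D$. We give a short direct proof that does not use that estimate. Beyond textbook facts, it needs only the existence of $\mu$ and the classical one-point estimate. It also shows that the diameter can be replaced by the square root of the area.
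\end{abstract}
\maketitle

\section{Introduction}

Fix $0<\kappa<8$ and put
\[
 d=1+\kappa/8,\qquad p=2-d\in(0,1),\qquad q=2/p .
\]
Let $\gamma$ be chordal $\mathrm{SLE}_\kappa$ in $\HH$ from $0$ to $\infty$. Let $\mu$ be its $d$-dimensional Minkowski content measure, which is the occupation measure of its natural parametrization \cite{LR}. We write $|D|$ for area and $\|X\|_n=(\E X^n)^{1/n}$. The constants $c,C\in(0,\infty)$ depend only on $\kappa$ and may change from line to line.

\begin{theorem}\label{main}
For every Borel set $D\subset\HH$ of finite area and every integer $n\ge1$,
\begin{equation}\label{mom}
 \|\mu(D)\|_n\le C\,n^{1/q}\,|D|^{d/2}.
\end{equation}
Consequently, whenever $L>0$ and $|D|\le L^2$,
\begin{equation}\label{exp}
 \E\exp\big\{c\,(\mu(D)/L^d)^q\big\}\le 2 .
\end{equation}
In particular, \eqref{exp} holds for every bounded Borel set $D\subset\HH$ with $L=\diam D>0$.
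\end{theorem}

\subsection*{Previous results}
Lawler and Rezaei \cite{LR} constructed $\mu$ and identified its first two moments. Rezaei and Zhan \cite{RZ} proved that all moments of $\mu(D)$ are finite for bounded $D$, and conjectured that an exponential moment is finite. The last sentence of Theorem~\ref{main} is the main theorem of Zhan \cite[Theorem~1.1]{Z26}. That paper also treats two-sided whole-plane SLE and shows that the exponent $q$ is optimal.

The proof in \cite{Z26}, the only one I know, has two parts. The first is imported from \cite[Sections~2--4]{O2}. It is a tail bound for the integral, over an interior disc, of the Green martingale stopped at a small mesh. It is obtained by controlling increments between meshes, after developing stopped Green changes of law and a localization estimate. The second part identifies the limit of these integrals with $\mu$, using convergence of Doob--Meyer compensators and the $L^2$ theory of \cite{LZ,LR}. A Whitney cover then extends the bound to the boundary.

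\subsection*{What is new}
We replace both parts. By scaling, Theorem~\ref{main} reduces to one inequality:
\[
 \E\,\mu(D)^n\le (Cn)^n\qquad\text{when }|D|\le n .
\]
We prove it for the normalized area of the $\eps$-neighbourhood of $\gamma$, so the passage to $\mu$ is Fatou's lemma.
\begin{itemize}
\item For $\kappa\le4$, an explicit test function bounds this area by $Cn$ plus a single martingale, whose bracket is at most $Cn$ on every path.
\item For $\kappa>4$, we prove an $n$-point estimate with constant $C^n$ (Proposition~\ref{npoint}) and integrate it. The estimate comes from a product inequality for events decided in disjoint time intervals. This avoids summing over the orders in which the points are visited.
\end{itemize}
There is no change of measure, comparison of meshes, Doob--Meyer theory or covering argument. The $n$-point estimate was known with an unspecified constant $C_n$ \cite{RZ,O1}. The constant $C^n$ for $\kappa>4$, and the bound by area in Theorem~\ref{main}, appear to be new. Section~\ref{sec:plane} deduces the whole-plane theorem \cite[Theorem~1.2]{Z26}. We do not reprove the separate theorem that $q$ is optimal.

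\subsection*{Credit}
The division at $\kappa=4$ is also made in \cite{O2}, with the same two underlying mechanisms: the decrease of the Green function for $\kappa\le4$, and local swallowing together with spatial separation for $\kappa>4$. Lemmas~\ref{energy} and~\ref{swallow} are our versions of these, and are proved here in full. The use of Hadamard's formula to compute a bracket comes from the coupling with the Gaussian free field \cite{SS}. A positive correction to the Green martingale, and a product supermartingale, are used in \cite{O1}. Decomposing a path by its successive closest approaches follows \cite{Be,LW,RZ}, and integrating one point at a time follows \cite{RZ}.

\section{Inputs and reduction}

Put $a=2/\kappa$. Let $W$ be a standard Brownian motion with augmented filtration $(\F_t)$, and let $\partial_tg_t=a/(g_t-W_t)$ with $g_0(z)=z$. The domain $H_t$ of $g_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$. A point is \emph{swallowed} when it leaves $H_t$. Until then, $Z_t(z)=g_t(z)-W_t$ satisfies
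\begin{equation}\label{Z}
 dZ_t=\frac a{Z_t}\,dt-dW_t .
\end{equation}
We use the following basic facts freely \cite{RS,La}. The curve is continuous, transient and scale invariant, and has the domain Markov property. The map $g_t^{-1}$ extends continuously to $\overline\HH$, and $\gamma[t,\infty)\subset\overline{H_t}$. For $\kappa\le4$ we have $H_t=\HH\setminus\gamma[0,t]$. Two further results are quoted.

\smallskip\noindent
\textbf{Existence of the content} \cite[Theorem~3.1 and Proposition~3.3]{LR}. Let $\gamma^\eps=\{z:\dist(z,\gamma)\le\eps\}$. Almost surely, $\eps^{-p}|Q\cap\gamma^\eps|\to\mu(Q)$ as $\eps\to0$, for every half-open dyadic square $Q$ with $\overline Q\subset\HH$. An open set $D\subset\HH$ is a countable disjoint union of such squares, so
\begin{equation}\label{M}
 \mu(D)\le\liminf_{\eps\to0}\eps^{-p}|D\cap\gamma^\eps| .
\end{equation}

\noindent
\textbf{The one-point estimate} (\cite{Be,AK}, combined in \cite[Lemma~2.6]{RZ}). Let $T$ be a stopping time, $z\in\HH$ and $0<r\le R$. On the event that $T<\infty$ and $\dist(z,\gamma[0,T])\ge R$,
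\begin{equation}\label{P}
 \PP\{\dist(z,\gamma)\le r\mid\F_T\}\le C(r/R)^p .
\end{equation}
(The bound in \cite{RZ} is stronger near $\R$. If $z$ is already swallowed, the probability is zero.) We need \eqref{P} only for $\kappa>4$.

\smallskip
Sections~\ref{sec:simple} and~\ref{sec:nonsimple} prove the following.

\begin{proposition}\label{key}
Let $n\ge1$ be an integer. If $D\subset\HH$ is bounded and open, $\dist(D,\R)>0$ and $|D|\le n$, then $\E\,\mu(D)^n\le(Cn)^n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By monotone convergence, Proposition~\ref{key} extends to all open $D\subset\HH$ with $|D|\le n$. By outer regularity of area, it extends to all Borel $D$ with $|D|<n$. Given any Borel $D$ and $v>|D|$, put $\lambda=(n/v)^{1/2}$. Since $\mu(\lambda D)$ has the law of $\lambda^d\mu(D)$,
\[
 \|\mu(D)\|_n\le Cn\lambda^{-d}=Cn^{1/q}v^{d/2}.
\]
Letting $v\downarrow|D|$ gives \eqref{mom}. Now let $X=\mu(D)/L^d$, with $|D|\le L^2$. Taking $n=\lceil qm\rceil$ gives $\E X^{qm}\le(Cm)^m\le C_1^m\,m!$ for all integers $m\ge1$. Summing the exponential series with $c=1/(2C_1)$ gives \eqref{exp}. Finally, $|D|\le(\diam D)^2$.
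\end{proof}

\section{The case $\kappa\le4$}\label{sec:simple}

Here $a\ge1/2$ and $\beta:=4a-1\ge1$. Note that $2ap=\beta/2$. For $z\in H_t$ put
\[
 \theta_t=\arg Z_t,\qquad h_t=\frac{\Im Z_t}{|Z_t|^2},\qquad \Upsilon_t=\frac{\Im Z_t}{|g_t'(z)|},
\]
and put $h_t(z)=0$ for $z\notin H_t$. Koebe's theorem gives $\Upsilon_t/2\le\dist(z,\partial H_t)\le2\Upsilon_t$. By \eqref{Z},
\begin{equation}\label{sde}
 d\Upsilon_t=-2a\Upsilon_th_t^2\,dt,\qquad
 d\theta_t=(1-2a)\cot\theta_t\,h_t^2\,dt+h_t\,dW_t .
\end{equation}
Let $T_\delta(z)=\inf\{t\ge0:\Upsilon_t(z)\le\delta\}$. Since only points of the curve are swallowed, $z$ is still in $H_t$ at this time, and $T_\delta(z)<\infty$ whenever $z\in\gamma^{\delta/2}$.

\begin{lemma}\label{energy}
Almost surely, for every $\delta>0$,
\[
 \int_0^\infty\Big(\int_D\ind_{\{T_\delta(z)\le t\}}\,h_t(z)\,dA(z)\Big)^2dt\le C\delta^2|D| .
\]
\end{lemma}

\begin{proof}
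The Green function of $H_t$ is
\[
 G_t(z,w)=\log|Z_t(z)-\overline{Z_t(w)}|-\log|Z_t(z)-Z_t(w)|\ge0 .
\]
Equation \eqref{Z} gives Hadamard's formula $\partial_tG_t(z,w)=-2a\,h_t(z)h_t(w)$. Expand the square, use symmetry to assume $T_\delta(w)\le T_\delta(z)$, and integrate in $t$. The left side is then at most
\[
 \frac1a\int_{D\cap\{T_\delta<\infty\}}\int_{E_z}G_{T_\delta(z)}(z,w)\,dA(w)\,dA(z),
\]
where $E_z$ is the set of points of $H=H_{T_\delta(z)}$ within distance $2\delta$ of $\partial H$.

The inner integral is $\pi$ times the expected time spent in $E_z$ by a planar Brownian motion started at $z$ and killed on leaving $H$. From any point $w\in E_z$, Brownian motion makes a loop around $B(w,3\delta)$ within time $\delta^2$ with a universal probability $c>0$. It is then killed, since $\CC\setminus H$ is connected and unbounded. By the strong Markov property, the expected time is at most $\delta^2/c$.
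\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $\kappa\le4$]
Take $0<\eps<1$ with $\eps^{1-p}<\dist(D,\R)$. By \eqref{sde}, a smooth function $F(\Upsilon,\theta)$ satisfies
\[
 dF=(\mathcal AF)\,h_t^2\,dt+(\partial_\theta F)\,h_t\,dW_t,\qquad
 \mathcal A=\tfrac12\partial_\theta^2+(1-2a)\cot\theta\,\partial_\theta-2a\Upsilon\partial_\Upsilon .
\]
For $\Upsilon\ge\eps$ and a constant $K>0$, define
\[
 F=K\Big(\Upsilon^{-p}-\frac{\eps^{1-p}}{\Upsilon}\Big)\sin^\beta\theta
   +\frac{\eps^{1-p}}{\Upsilon}\big(1+4a\,\theta(\pi-\theta)\big).
\]
Both summands are nonnegative. Differentiation gives $\mathcal A\sin^\beta\theta=-\frac\beta2\sin^\beta\theta$. Also $\mathcal A[\theta(\pi-\theta)]\le-1$, because $a\ge1/2$ and $(\pi-2\theta)\cot\theta\ge0$. Therefore $\mathcal A(\Upsilon^{-p}\sin^\beta\theta)=0$, and
\[
 \mathcal AF\le\frac{\eps^{1-p}}\Upsilon\Big(-2a+8a^2\theta(\pi-\theta)-\frac K2\sin^\beta\theta\Big).
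\]
The sum of the first two terms in parentheses is negative near $\theta=0$ and $\theta=\pi$. So we can fix $K=K(\kappa)$ with $\mathcal AF\le0$ everywhere. Moreover:
\begin{itemize}
\item $F\ge\eps^{-p}$ when $\Upsilon=\eps$.
\item $|\partial_\theta F|\le C\Upsilon^{-p}$, since $\beta\ge1$.
\item For $z\in D$, the value of $F$ at time $T_1(z)$ is at most $C(1+|z|^{-p})$. Indeed, either $\Upsilon=1$ at that time, or $T_1(z)=0$. In the second case $\Upsilon=\Im z>\eps^{1-p}$ and $\Upsilon^{-p}\sin^\beta\theta\le|z|^{-p}$.
\end{itemize}
It\^o's formula between the times $T_1(z)$ and $t\wedge T_\eps(z)$ now gives
\[
 \eps^{-p}\ind_{\{T_\eps(z)\le t\}}\le C(1+|z|^{-p})+\int_0^tv_s(z)\,dW_s,
 \qquad v_s=\ind_{\{T_1\le s<T_\eps\}}(\partial_\theta F)\,h_s .
\]
By \eqref{sde}, $\int_0^\infty v_s(z)^2ds\le C\eps^{-2p}$, so the stochastic Fubini theorem applies. Integrating over $D$,
\begin{equation}\label{dom}
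 \eps^{-p}|\{z\in D:T_\eps(z)\le t\}|\le Cn+N_t,\qquad N_t=\int_0^t\Big(\int_Dv_s\,dA\Big)dW_s .
\end{equation}
We have $|v_s|\le C\sum_{k\ge0}2^{kp}\ind_{\{T_{2^{-k}}\le s\}}h_s$. Since $p<1$, Lemma~\ref{energy} and the triangle inequality in $L^2(ds)$ give
\[
 \langle N\rangle_\infty^{1/2}\le C\sum_{k\ge0}2^{kp}\,2^{-k}|D|^{1/2}\le C\sqrt n .
\]
Hence $\E e^{N_t}\le e^{Cn}$. Letting $t\to\infty$ in \eqref{dom}, we get $\E\exp(\eps^{-p}|D\cap\gamma^{\eps/2}|)\le e^{Cn}$. By \eqref{M} and Fatou's lemma, $\E e^{\mu(D)/2}\le e^{Cn}$. Thus $\E\,\mu(D)^n\le2^nn!\,e^{Cn}$, as required.
\end{proof}

\section{The case $4<\kappa<8$}\label{sec:nonsimple}

The first lemma says that probability bounds multiply for events decided in disjoint time intervals, even when the order of the intervals is random.

\begin{lemma}\label{product}
For $1\le i\le m$, let $S_i\le S_i'\le\infty$ be stopping times such that the intervals $(S_i,S_i')$ are pairwise disjoint. Suppose that $A_i\in\F_{S_i'}$ and $\PP(A_i\mid\F_{S_i})\le\alpha_i$, where the $\alpha_i$ are constants. Then $\PP(\bigcap_iA_i)\le\prod_i\alpha_i$.
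\end{lemma}

\begin{proof}
The martingale $X^i_t=\PP(A_i\mid\F_t)$ is continuous, because the filtration is Brownian. Put
\[
 N^i_t=\alpha_i+X^i_{t\wedge S_i'}-X^i_{t\wedge S_i}.
\]
This is a bounded nonnegative martingale with $N_0^i=\alpha_i$ and $N^i_\infty\ge\ind_{A_i}$. It varies only during $(S_i,S_i')$, so $\langle N^i,N^j\rangle=0$ for $i\ne j$. By It\^o's formula, $\prod_iN^i$ is a bounded martingale. Compare its expectations at times $0$ and $\infty$.
\end{proof}

The second lemma says that after a close approach to a point, the curve is unlikely to move far away without swallowing it.

\begin{lemma}\label{swallow}
Let $z\in\HH$, $0<r<|z|$ and $k\ge1$. Let $\tau$ be the first time at which $|\gamma-z|=r$, and let $\sigma$ be the first later time at which $|\gamma-z|=e^kr$. On $\{\tau<\infty\}$,
\[
 \PP\{z\in H_\sigma\mid\F_\tau\}\le Ck^{-2}.
\]
\end{lemma}

\begin{proof}
Condition on $\F_\tau$. We may assume that $k$ is large and that $z\in H_\tau$. Let $f:\HH\to H_\tau$ be $Z_\tau^{-1}$ composed with a dilation, chosen so that $\zeta=f^{-1}(z)$ has modulus $1$. Up to a time change, the future of the curve is $f(\tilde\gamma)$, where $\tilde\gamma$ is an $\mathrm{SLE}_\kappa$ in $\HH$. Define
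\[
 u(w)=\min\Big\{1,\ \frac1k\log^+\frac{|f(w)-z|}r\Big\},\qquad w\in\overline\HH .
\]
This function is continuous, and locally Lipschitz in $\HH$. By conformal invariance of the Dirichlet integral,
\begin{equation}\label{dir}
 \int_\HH|\nabla u|^2\,dA\le\frac{2\pi}k .
\end{equation}

The point $\gamma(\tau)$ is visited for the first time at $\tau$. It is therefore not a cut point of $\CC\setminus H_\tau$, and $0$ is its only preimage under $f$ (see \cite[Section~2.3]{Po}). So the segment $(\gamma(\tau),z]\subset H_\tau$ pulls back to a path from $0$ to $\zeta$ on which $u=0$. In particular,
\begin{equation}\label{zero}
 u\text{ vanishes somewhere on each semicircle }\HH\cap\partial B(0,t),\quad 0<t\le1 .
\end{equation}

Put $b=1-2a\in(0,\frac12)$ and $M=k^{2/b}$. If $z\in H_\sigma$, then $\tilde\gamma$ reaches $\{u=1\}$ before swallowing $\zeta$. So one of the following events occurs:
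\[
 E_1=\{\tilde\gamma\text{ leaves }B(0,M^2)\text{ before swallowing }\zeta\},\qquad
 E_2=\{u=1\text{ somewhere on }\tilde\gamma\cap B(0,M^2)\}.
\]

\emph{The event $E_1$.} Let $Z$ be the flow \eqref{Z} of $\tilde\gamma$ started at $\zeta$. Let $T$ be its lifetime, and let $S$ be the first time at which $|Z|=M$. By It\^o's formula, $\Re (Z^b)$ is a local martingale. It is at least $\cos(b\pi)|Z|^b>0$, so $\PP\{S<T\}\le CM^{-b}$. Next, $|Z|^2$ has drift $1+2a\cos(2\arg Z)\ge b$, so $\E[S\wedge T]\le M^2/b$. Together these give $\PP\{T>M^3\}\le CM^{-b}$. Finally, the hull at time $t$ has radius at most $4\max(\sqrt t,\sup_{s\le t}|\tilde W_s|)$, where $\tilde W$ drives $\tilde\gamma$ \cite[Lemma~4.13]{La}. So $\tilde\gamma$ leaves $B(0,M^2)$ by time $M^3$ with probability at most $C/M$. Hence $\PP(E_1)\le CM^{-b}=Ck^{-2}$.

\emph{The event $E_2$.} Let $0<\rho\le M^2$ and $\Omega=\HH\cap B(0,\rho)$. From $v\in\Omega$, move radially to $v/M^2$, and then along a semicircle to a zero of $u$, which exists by \eqref{zero}. By Cauchy--Schwarz on each piece, for almost every $v$,
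\[
 u(v)^2\le 2\log(M^2)\int_0^\infty|\nabla u(te^{i\arg v})|^2\,t\,dt
 +2\pi\int_0^\pi|\nabla u(t_ve^{i\phi})|^2\,t_v^2\,d\phi,\qquad t_v=\frac{|v|}{M^2}.
\]
If $v$ is uniform in $\Omega$, then $\arg v$ is uniform and $t_v$ has density at most $2/t$. By \eqref{dir}, the mean of $u^2$ over $\Omega$ is at most $C(1+\log M)/k$. Since $k$ is large, the mean of $u$ over $\Omega$ is at most $1/2$.

Now suppose that $w\in\tilde\gamma$, $u(w)=1$ and $\rho=|w|\le M^2$. Then $\rho>0$, since $u(0)=0$. Average the inequality $u(w)-u(v)\le\int_{[w,v]}|\nabla u|$ over $v$ in the convex set $\Omega$, using polar coordinates about $w$. Then apply Cauchy--Schwarz. With $s=p/4$, this gives
\[
 \frac12\le C\int_\Omega\frac{|\nabla u(\xi)|}{|\xi-w|}\,dA(\xi)
 \le C\Big(\int_\Omega|\nabla u|^2\frac{\rho^s}{|\xi-w|^s}\,dA\Big)^{1/2}
      \Big(\int_\Omega\frac{|\xi-w|^{s-2}}{\rho^s}\,dA\Big)^{1/2}.
\]
The last integral is at most $C$. Since $0$ and $w$ lie on $\tilde\gamma$,
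\[
 \frac\rho{|\xi-w|}\le1+\frac{|\xi|}{|\xi-w|}\le2V(\xi),\qquad\text{where }V(\xi)=\frac{|\xi|}{\dist(\xi,\tilde\gamma)} .
\]
Thus $E_2$ implies $Y:=\int_\HH|\nabla u|^2V^s\,dA\ge c$. By \eqref{P} at time $0$, $\PP\{V(\xi)\ge x\}\le Cx^{-p}$, so $\|V(\xi)^s\|_2\le C$ uniformly in $\xi$. Minkowski's inequality and \eqref{dir} give $\|Y\|_2\le C/k$. Hence $\PP(E_2)\le Ck^{-2}$.
\end{proof}

\begin{proposition}\label{npoint}
Let $4<\kappa<8$ and $z_1,\dots,z_n\in\HH$. Suppose that the open discs $B(z_j,R_j)$ are disjoint and do not contain $0$. Then for all $r_1,\dots,r_n>0$,
\[
 \PP\{\dist(z_j,\gamma)\le r_j\text{ for all }j\}\le C^n\prod_{j=1}^n(r_j/R_j)^p .
\]
\end{proposition}

\begin{proof}
Discard the points with $r_j>R_j/e$, and round the other $r_j$ up. At the cost of a factor $e^n$, we may thus assume that $r_j=e^{-N_j}R_j$ with integers $N_j\ge1$.

First consider one point, and drop the index $j$. For $1\le k\le N$, let $\tau_k$ be the first time at which $|\gamma-z|=e^{-k}R$, and let $\sigma_k$ be the first later time at which $|\gamma-z|=R$. Call $k<N$ a \emph{break} if $\sigma_k<\tau_{k+1}$.

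Fix $J\subset\{1,\dots,N-1\}$. Cutting $\{1,\dots,N\}$ after each element of $J$ gives $\#J+1$ blocks of consecutive integers. If $\tau_N<\infty$ and the set of breaks is $J$, then all of the following events occur.
\begin{itemize}
\item For each block $\{l,\dots,m\}$, the event $\{\tau_m<\sigma_l\}$. It is decided in the interval $(\tau_l,\tau_m\wedge\sigma_l)$. By \eqref{P}, its probability given $\F_{\tau_l}$ is at most $Ce^{-p(m-l+1)}$.
\item For each $k\in J$, the event $\{\sigma_k<\tau_{k+1},\ z\in H_{\sigma_k}\}$. This occurs because the curve cannot come closer to $z$ after swallowing it. It is decided in the interval $(\tau_k,\sigma_k\wedge\tau_{k+1})$. By Lemma~\ref{swallow}, its probability given $\F_{\tau_k}$ is at most $Ck^{-2}$.
\end{itemize}
The product of these bounds is $Ce^{-pN}\prod_{k\in J}C^2k^{-2}$. On every path, whether or not the events occur, these intervals are disjoint and the curve stays in $B(z,R)$ during them.

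Now fix a set $J_j$ for each point. Intervals belonging to different points are disjoint, because the discs are. So Lemma~\ref{product} applies to the events of all the points together. Summing over $J_1,\dots,J_n$, the probability in the statement is at most
\[
 \prod_{j=1}^n\Big(Ce^{-pN_j}\prod_{k\ge1}(1+C^2k^{-2})\Big).
\]
The infinite product converges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $\kappa>4$]
For distinct $z_1,\dots,z_n\in D$, put
\[
 \ell_j=1\wedge\dist(z_j,\{0,z_1,\dots,z_{j-1}\}),\qquad
 \ell_j'=1\wedge\dist(z_j,\{0,z_{j+1},\dots,z_n\}).
\]
Proposition~\ref{npoint} applies with $r_j=\eps$ and $R_j=\frac12\ell_j\ell_j'\le\frac12\min(\ell_j,\ell_j')$. By \eqref{M}, Fatou's lemma and Tonelli's theorem,
\[
 \E\,\mu(D)^n\le C^n\int_{D^n}\prod_j(\ell_j\ell_j')^{-p}\le C^n\int_{D^n}\prod_j\ell_j^{-2p}.
\]
The second step uses Cauchy--Schwarz and the symmetry that reverses the order of the points. Now integrate out $z_n,z_{n-1},\dots,z_1$ in turn. Since $p<1$, each step contributes at most
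\[
 \int_D\ell_j^{-2p}\,dA(z_j)\le|D|+j\int_{B(0,1)}|z|^{-2p}\,dA(z)\le Cn .\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Two-sided whole-plane SLE}\label{sec:plane}

Let $\eta$ be two-sided whole-plane $\mathrm{SLE}_\kappa$ from $\infty$ to $\infty$ through $0$, and let $\mu_\eta$ be its Minkowski content measure.

\begin{corollary}[{\cite[Theorem~1.2]{Z26}}]
For every bounded Borel set $D\subset\CC$ with $L=\diam D>0$, we have $\E\exp\{c(\mu_\eta(D)/L^d)^q\}\le2$.
\end{corollary}

As in \cite{Z26}, we use the SLE loop measure. H\"older's inequality replaces the mass-transport argument of that paper. By \cite[Theorem~4.1]{Z21}, there is a $\sigma$-finite measure $\mathcal L$ on loops $\omega$ rooted at $\infty$, with content measures $\mu_\omega$, such that:
\begin{enumerate}
\item[(i)] $\mathcal L(d\omega)\,\mu_\omega(dz)=\PP\{\eta+z\in d\omega\}\,dA(z)$;
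\item[(ii)] the loops that meet $\overline{B(0,4)}$ have finite total mass;
\item[(iii)] given such a loop up to its first visit to $\overline{B(0,4)}$, the rest is chordal $\mathrm{SLE}_\kappa$ in the remaining simply connected domain $U$.
\end{enumerate}
We also use scale invariance of $\eta$ and conformal covariance of the content: if $f:\HH\to U$ is conformal, the content measure of $f(\gamma)$ in $U$ is $f_*(|f'|^d\mu)$ \cite[Section~2.3]{Z21}.

\begin{proof}
By (i), for $m\ge1$ the quantity
\[
 I_m=\int\mu_\omega(B(x,2))^m\,\mathcal L(d\omega)=\int_{B(x,2)}\E\,\mu_\eta(B(x-z,2))^{m-1}\,dA(z)
\]
does not depend on $x\in\CC$. Take $x=0$ and condition as in (iii). If $B(0,4)$ is disjoint from $U$, then $\mu_\omega(B(0,2))=0$. Otherwise $B(0,4)\subset U$. Write the rest of the loop as $f(\gamma)$, and put $E=f^{-1}(B(0,2))$. By Koebe's distortion theorem, $|f'|$ is comparable on $E$ to $\lambda=|f'(f^{-1}(0))|$. So $|E|\le C\lambda^{-2}$ and $\mu_\omega(B(0,2))\le C\lambda^d\mu(E)$. Now \eqref{mom} and (ii) give $I_m\le(Cm^{1/q})^m$.

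For $|z|<1$ we have $B(x,1)+z\subset B(x,2)$. Hence, by (i) and H\"older's inequality,
\[
 \pi\,\E\,\mu_\eta(B(x,1))^n\le\int\mu_\omega(B(0,1))\,\mu_\omega(B(x,2))^n\,\mathcal L(d\omega)\le I_{n+1}.
\]
Thus $\|\mu_\eta(B(x,1))\|_n\le Cn^{1/q}$ uniformly in $x$. By scaling, $\|\mu_\eta(D)\|_n\le Cn^{1/q}L^d$. Sum the exponential series as in the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
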